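# Traces, circle, and Frobenius

Claude

*Autonomous unpublished manuscript*

## Introduction.

**I.1.** A trace on an associative algebra $A$ is a linear map $T$ with $T(ab)=T(ba)$. The universal one takes values in $\lambda(A)=A/[A,A]$. M. Markl [16] showed that right modules over an operad describe varieties of traces. Ordinary traces correspond to a module $\mathit{Cycl}$ over the operad $\mathit{Ass}$, and both the simplices and the cyclohedra resolve this module.

Extending a definition of E. Getzler and M.M. Kapranov [8], he proposed to study the nonabelian derived functor of the universal trace [16, I.9]. We write $L_*(A)$ for the derived functor of $\lambda$ and call it the *derived trace*.

**I.2.** In characteristic zero the derived trace is cyclic homology. This goes back to B. Feigin and B. Tsygan [7], see also [6]. In characteristic $p$ the two theories differ already on the ground field. In this paper we determine what the derived trace is in characteristic $p$.

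**I.3.** Cyclic homology is the homotopy quotient of the Hochschild complex by the circle. Theorem 2.1 says that the derived trace is the *strict* quotient, obtained by dividing by the subgroups of order $p^r$ and letting $r$ grow.

**I.4.** Connes' periodicity sequence is replaced by three exact triangles built from a Frobenius and a Cartier operator (Theorem 3.2). They imply that a map of algebras induces an isomorphism on $L_*$ if and only if it does so on Hochschild homology (Theorem 3.3). In particular, the derived trace is Morita invariant and satisfies excision for H-unital ideals.

**I.5.** Periodicity itself disappears. Our main result, Theorem 4.1, says that for a unital algebra of finite projective dimension as a bimodule,
$$HH_n(A)=0 \text{ for all } n>d\quad\Longrightarrow\quad L_n(A)=0\text{ for all } n>d .$$
Over the integers it follows that the derived trace becomes a rational vector space above this projective dimension. For example, $L_{2i}(\mathbf Z)=\mathbf Q$ for $i\ge1$ (Corollary 4.2).

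**I.6.** For a smooth commutative algebra over a perfect field of characteristic $p$ we compute the derived trace completely (Theorem 5.1):
$$L_n(A)\cong\Omega^n_A/B_\infty\Omega^n_A .$$
Here $B_\infty\Omega^n_A$ consists of the forms killed by some iterate of the Cartier operator.

**I.7.** The closest earlier work is that of L. Hesselholt and D. Kaledin. Hesselholt [9] proved that the topological cyclic homology of $\mathbf F_p$-algebras is the derived functor of the Frobenius coinvariants of noncommutative Witt vectors. Reduced modulo $p$, his theorem gives a long exact sequence
$$\cdots\to TC_n(A;\mathbf Z/p)\to L_n(A)\xrightarrow{\,1-\varphi\,}L_n(A)\to TC_{n-1}(A;\mathbf Z/p)\to\cdots,$$
where $\varphi$ is induced by $a\mapsto a^p$. This ties the derived trace to algebraic $K$-theory. We do not use it, and our results concern the groups $L_n(A)$ themselves.

Kaledin introduced the noncommutative Cartier map and studied it under a finite dimension hypothesis [12]. He also twisted Hochschild homology by cyclic powers [13], which gives our complexes $D^r$, and related such complexes to the graded pieces of the de Rham–Witt complex [14]. The diagonal map of Lemma 2.2 is taken from his work. The rest of that lemma, and the passage from finite cyclic groups to the circle, follow the classical arguments of Smith, Floyd and Conner [3, Chapter III].

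To our knowledge, the results of I.3–I.6 on the derived trace are new.

**I.8.** *What is not done here.* We carry out Markl's proposal for ordinary traces and, in the Appendix, for invariant bilinear forms on associative algebras. For other operads and modules in positive characteristic we have no comparable result.

## Plan of the paper:

*Section 1: Derived trace as the subdivided simplex.* We define the derived trace and show that it differs from Connes' complex by one barycentric subdivision.

*Section 2: Derived trace as an orbit space of the circle.* We express it as a colimit of strict quotients and compare two consecutive quotients.

*Section 3: Frobenius as a substitute for periodicity.* We construct the three triangles and deduce Morita invariance and excision.

*Section 4: Algebras of finite dimension as bimodules.* We prove the vanishing theorem.

*Section 5: Derived trace as a quotient of differential forms.* We treat smooth commutative algebras.

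*Appendix: The functor of Getzler and Kapranov.* We show that on unital algebras it has the same derived functor as the trace.

## 1. Derived trace as the subdivided simplex.

We work over a field $k$. Algebras are associative and need not have a unit, and maps need not preserve units. Put $\tilde A=k\oplus A$. A *free* algebra is one of the form $TV=\bigoplus_{n\ge1}V^{\otimes n}$. A functor on free algebras is always functorial for *all* algebra maps between them.

We identify a simplicial vector space with its chain complex. The cyclic group of order $n$ is $C_n\subset S^1=\mathbf R/\mathbf Z$.

Let $A^\natural$ be the reduced cyclic vector space of $\tilde A$, so that $A^\natural_q=\tilde A^{\otimes(q+1)}/k$. Its homology is $HH_*(A)$. For unital $A$ this is the usual Hochschild homology [15, §1.4].

Let $Y=\{Y(n)\}_{n\ge1}$ be a right $\mathit{Ass}$-module in simplicial sets. We write $Y[A]=kY\circ_{\mathit{Ass}}A$ for the target of the universal $kY$-trace. It is the quotient of $\bigoplus_n kY(n)\otimes_{\Sigma_n}A^{\otimes n}$ which identifies the action of $\mathit{Ass}$ on $Y$ with its action on $A$. The module of cyclic orders gives $\mathit{Cycl}[A]=\lambda(A)$.

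The same formula defines a simplicial set $Y[\Pi]$ for each semigroup $\Pi$, and $Y[k\Pi]$ is its linearization. For the free semigroup $F(X)$ on a set $X$,
$$Y[F(X)]=\coprod_{n\ge1}Y(n)\times_{\Sigma_n}X^n. \tag{1}$$

**Definition 1.1.** *Let $P_\bullet A=T^{\bullet+1}A\to A$ be the cotriple resolution. For a functor $G$ from free algebras to nonnegatively graded complexes, put $\mathbf LG(A)=\operatorname{Tot}G(P_\bullet A)$. The derived trace is $L(A)=\mathbf L\lambda(A)$, with homology $L_*(A)$.*

The operation $\mathbf L$ preserves natural quasi-isomorphisms, short exact sequences and filtered colimits of functors.

**Lemma 1.2.** *Let $G$ be a functor from all algebras to nonnegatively graded complexes. Suppose that each $G_q$ factors through the forgetful functor to vector spaces. Then $\operatorname{Tot}G(A_\bullet)\to G(A)$ is a quasi-isomorphism for every simplicial resolution $A_\bullet\to A$. In particular, $\mathbf LG\simeq G$.*

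**Proof.** As a map of simplicial vector spaces, $A_\bullet\to A$ is a simplicial homotopy equivalence. Every functor preserves these, so $G_q(A_\bullet)\to G_q(A)$ is a quasi-isomorphism for each $q$. ∎

The lemma applies to $A\mapsto A^\natural$ and to $A\mapsto L(A)$. The projection $P^\natural\to\lambda(P)$ therefore gives a natural map $HH_*(A)\to L_*(A)$.

Recall the module $\overline\Delta$ of [16, Section 3]. The space $\overline\Delta_n$ contains, for each cyclic order, one copy of the simplex $\Delta_n$ with vertices $1,\dots,n$. The module structure is given by inclusions of faces. The cellular chains form the free module on the suspension of $\mathit{Cycl}$, so the universal trace over them takes values in Connes' complex $C^\lambda(A)$. Let $\overline\Delta{}'$ be the barycentric subdivision of $\overline\Delta$.

**Proposition 1.3.** *There is a natural isomorphism $L(A)\cong\overline\Delta{}'[A]$.*

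**Proof.** We have $\lambda(TV)=\bigoplus_n(V^{\otimes n})_{C_n}$. Thus $\lambda(T^{q+1}A)$ is spanned by cyclic tensors $a_1\otimes\dots\otimes a_n$ cut into nested blocks. Mark each block by its first entry. The cuts are then recorded by a flag
$$\emptyset\ne S_0\subseteq S_1\subseteq\dots\subseteq S_q=\{1,\dots,n\}.$$
If $\Phi_{n,q}$ is the set of these flags, then
$$\lambda(T^{q+1}A)=\bigoplus_{n\ge1}\big(A^{\otimes n}\otimes k\Phi_{n,q}\big)_{C_n}. \tag{2}$$
The face $d_i$ omits $S_i$. For $i=q$ it also multiplies the entries of each block marked by $S_{q-1}$.

The flags are the $q$-simplices of the subdivision of $\Delta_n$ that lie in no proper face. Every other simplex arises uniquely from such a simplex by the action of $\mathit{Ass}$, and this action multiplies the entries of the blocks. So (2), with its simplicial operators, is $\overline\Delta{}'[A]$. ∎

**Observation 1.4.** Subdivision of chains gives a map $C^\lambda(A)\to L(A)$. Filter both sides by $n$. On the $n$-th quotient, the map comes from a $C_n$-equivariant quasi-isomorphism between two chain complexes of the pair $(\Delta_n,\partial\Delta_n)$, by tensoring with $A^{\otimes n}$ and taking coinvariants. In characteristic zero coinvariants are exact. We recover the Feigin–Tsygan isomorphism $L_*(A)\cong HC_*(A)$.

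## 2. Derived trace as an orbit space of the circle.

From now on $k$ has characteristic $p>0$. We write $V^{(r)}$ for the base change of $V$ along the $r$-th power of the Frobenius of $k$.

Let $N(n)_q$ be the set of $(q+1)$-tuples of possibly empty words in which each of the letters $1,\dots,n$ occurs exactly once altogether. With the operators of the cyclic bar construction, $N$ is a right $\mathit{Ass}$-module in cyclic sets, and $N[A]=A^\natural$.

The cyclic set $N(n)$ is a union of standard cyclic $(n-1)$-simplices, one for each cyclic order. Each has realization $S^1\times\Delta_n$. Coordinates can be chosen so that the circle acts on the first factor, while a cyclic relabeling rotates both factors [10, §7.2]. Geometrically, this is the space of $n$ cyclically ordered points on the circle which are allowed to meet.

Consider the free algebra $kF(X)$. By (1), the cyclic set $N[F(X)]$ has one component $N_\omega$ for each nonempty cyclic word $\omega$ in $X$. Let $n$ be the length of $\omega$, and let $m=m(\omega)$ be the largest number for which $\omega$ is an $m$-th power. Then
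$$|N_\omega|\cong S^1\times_{C_m}\Delta_n . \tag{3}$$
Contracting $\Delta_n$ to its barycenter gives an $S^1$-equivariant deformation retraction onto the orbit $S^1/C_m$.

We use the edgewise subdivision $\mathrm{sd}_n$ of [2, §1]. It turns a cyclic object into a simplicial object with a $C_n$-action. For a cyclic set $Y$ there is a natural $C_n$-equivariant homeomorphism $|\mathrm{sd}_nY|\cong|Y|$. In our case
$$(\mathrm{sd}_nA^\natural)_q=\big(\tilde A^{\otimes(q+1)}\big)^{\otimes n}/k,$$
and $C_n$ rotates the $n$ blocks. Put
$$D^r(A)=(\mathrm{sd}_{p^r}A^\natural)_{C_{p^r}} .$$
These are ordinary coinvariants, and $D^0(A)=A^\natural$.

**Theorem 2.1.**

(i) *For $s\ge r$, the complex $(\mathrm{sd}_{p^s}A^\natural)_{C_{p^r}}$ is naturally quasi-isomorphic to $D^r(A)$.*

(ii) *There are natural maps $H_*(D^r(A))\to H_*(D^{r+1}(A))$ such that*
$$L_*(A)\cong\operatorname*{colim}_r H_*(D^r(A)).$$
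*The map from the term $r=0$ is the natural map $HH_*(A)\to L_*(A)$.*

(iii) *For a semigroup algebra $A=k\Pi$, this system is the homology of the spaces $|N[\Pi]|/C_{p^r}$ with their projections.*

**Proof.** Let $Y^r$ be the singular complex of the topological module $|N|/C_{p^r}$, and put $G^r(A)=Y^r[A]$. The projections, and passage to components, give natural maps
$$G^0\to G^1\to G^2\to\cdots\to\lambda .$$

Fix $s\ge r$. The module $Y=\mathrm{sd}_{p^s}N/C_{p^r}$ has realization $|N|/C_{p^r}$, so there is a map of modules $Y\to Y^r$. Realization and the singular complex commute with fixed points of finite groups. Hence $Y(n)\to Y^r(n)$ is a weak equivalence on the fixed points of each subgroup of $\Sigma_n$, and its realization is a $\Sigma_n$-homotopy equivalence.

By (1), the map $Y[P]\to G^r(P)$ is then a quasi-isomorphism for every free algebra $P$. Lemma 1.2 applies to the functor $Y[A]=(\mathrm{sd}_{p^s}A^\natural)_{C_{p^r}}$. We obtain natural quasi-isomorphisms
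$$(\mathrm{sd}_{p^s}A^\natural)_{C_{p^r}}\ \xleftarrow{\ \sim\ }\ \mathbf L(Y[-])(A)\ \xrightarrow{\ \sim\ }\ \mathbf LG^r(A). \tag{4}$$
This proves (i). It also defines the maps in (ii).

For a semigroup $\Pi$, evaluation gives maps
$$\theta^r:G^r(k\Pi)\to C_*\big(|N[\Pi]|/C_{p^r};k\big)$$
to singular chains, compatible as $r$ varies. The composite of $\theta^r$ with $D^r(k\Pi)\to G^r(k\Pi)$ is the usual quasi-isomorphism from simplicial to singular chains. By (4) with $s=r$, the composite of $\theta^r$ with $\mathbf LG^r(k\Pi)\to G^r(k\Pi)$ is therefore a quasi-isomorphism. This proves (iii).

If $\Pi$ is free, then $\theta^r$ itself is a quasi-isomorphism. By (3), the homology of $G^r(k\Pi)$ is the sum over all $\omega$ of the homology of the circles $S^1/(C_{m(\omega)}\cdot C_{p^r})$. For fixed $\omega$ and large $r$, the projection from one circle to the next has degree $p$, so it is zero on $H_1$.

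Thus $\operatorname{colim}_rG^r\to\lambda$ is a quasi-isomorphism on free algebras. Applying $\mathbf L$ proves (ii). ∎

We now compare two consecutive terms. Fix $r\ge0$ and put $n=p^{r+1}$. The group $C_n/C_{p^r}$ has order $p$ and acts on
$$Z=(\mathrm{sd}_nA^\natural)_{C_{p^r}} .$$
Let $t$ be a generator, and put $\tau=1-t$ and $R=\tau Z/\tau^2Z$. Then $Z/\tau Z=D^{r+1}(A)$, while $Z\simeq D^r(A)$ by Theorem 2.1(i).

**Lemma 2.2.**

(i) *The formula $\delta(u)=u^{\otimes n}$ defines a natural exact sequence of simplicial vector spaces*
$$0\to(A^\natural)^{(r+1)}\xrightarrow{\ \delta\ }D^{r+1}(A)\xrightarrow{\ \tau\ }R\to0 .$$

(ii) *We have $\tau^pZ=0$, and $\tau^iZ/\tau^{i+1}Z\cong R$ for $1\le i\le p-1$.*

**Proof.** The $C_n$-orbit of a nonconstant word of length $n$ has size divisible by $p$. Hence the mixed terms of $(u+v)^{\otimes n}$ vanish in the coinvariants, and $\delta$ is additive. It is also Frobenius semilinear. It commutes with the simplicial operators on decomposable tensors $u=a_0\otimes\dots\otimes a_q$, and hence on all tensors.

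The remaining claims can be checked in each simplicial degree. Choose a basis of $\tilde A^{\otimes(q+1)}$ containing $1$. The space $Z_q$ then has a basis of $C_{p^r}$-orbits of words of length $n$, with the word $1\cdots1$ omitted.

The constant words are fixed by $t$. The stabilizer of a nonconstant word is a proper subgroup of $C_n$, so it lies in $C_{p^r}$. Thus $t$ permutes the other basis elements freely.

It follows that $Z_q$ is the sum of two modules over $k[\tau]/(\tau^p)$. One is trivial and gives the isomorphic image of $\delta$. The other is free. On a free module, multiplication by $\tau$ identifies all the successive quotients of the $\tau$-adic filtration. Both claims follow. ∎

## 3. Frobenius as a substitute for periodicity.

For a free algebra $P$ put $\mu(P)=HH_1(P)$. By (3), the higher Hochschild homology of $P$ vanishes. Once generators are chosen, $\lambda(P)$ and $\mu(P)$ are both sums of lines indexed by the cyclic words $\omega$.

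Connes' operator $B:\lambda\to\mu$ is induced by the circle action, so on the line of $\omega$ it is multiplication by $m(\omega)$. The map $a\mapsto a^p$ is additive modulo commutators and defines the Frobenius $\varphi:\lambda^{(1)}\to\lambda$.

**Lemma 3.1.** *There is a natural exact sequence of functors on free algebras*
$$0\to\lambda^{(1)}\xrightarrow{\ \varphi\ }\lambda\xrightarrow{\ B\ }\mu\xrightarrow{\ \kappa\ }\mu^{(1)}\to0 .$$
*Each element of $\mu(P)$ is killed by some iterate of $\kappa$.*

**Proof.** Let $Z=\mathrm{sd}_pP^\natural$. An invariant element of $Z$ is killed by $\tau$. By Lemma 2.2(i) with $r=0$, its class in $Z/\tau Z$ lies in the image of $\delta$. We obtain natural simplicial maps
$$Z\ \xleftarrow{\ \alpha\ }\ Z^{C_p}\ \xrightarrow{\ \beta\ }\ (P^\natural)^{(1)},$$
where $\alpha$ is the inclusion. Also $H_1(Z)\cong\mu(P)$ naturally, by Theorem 2.1(i).

Choose generators of $P$ and consider the summand $kS$ of $Z$, where $S=\mathrm{sd}_pN_\omega$. The norm gives an exact sequence
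$$0\to k(S/C_p)/k(S^{C_p})\to(kS)^{C_p}\to k(S^{C_p})\to0, \tag{5}$$
whose second map is $\beta$.

Suppose first that $p\nmid m(\omega)$. By (3), the group $C_p$ acts freely on $|S|$, so $\beta=0$ on this summand. The map $\alpha$ is the transfer of a covering which is, up to homotopy, a $p$-fold covering of a circle by a circle. It is an isomorphism on $H_1$.

Suppose next that $\omega=\eta^p$. Then $S^{C_p}\cong N_\eta$. By (3), the space $|S|$ retracts equivariantly onto an orbit on which $C_p$ acts trivially. Hence $S^{C_p}\to S$ and $S^{C_p}\to S/C_p$ are weak equivalences. The first term of (5) is therefore acyclic, and both $\alpha$ and $\beta$ are quasi-isomorphisms on this summand.

So $H_1(\alpha)$ is invertible, and $\kappa=H_1(\beta)H_1(\alpha)^{-1}$ is natural. It maps the line of $\eta^p$ isomorphically onto the line of $\eta$. It kills the line of each $\omega$ which is not a $p$-th power.

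The map $\varphi$ sends the line of $\eta$ onto the line of $\eta^p$. The map $B$ vanishes on the line of $\omega$ exactly when $\omega$ is a $p$-th power. Exactness and the last claim follow. ∎

Put $L'=\mathbf L\mu$ and $Q=\mathbf L(\operatorname{im}B)$.

**Theorem 3.2.** *For every algebra $A$ there are natural exact triangles*
$$L'(A)[1]\to A^\natural\to L(A), \tag{6}$$
$$L(A)^{(1)}\xrightarrow{\ \varphi\ }L(A)\to Q(A), \tag{7}$$
$$Q(A)\to L'(A)\xrightarrow{\ \kappa\ }L'(A)^{(1)} . \tag{8}$$
*Moreover, $L'(A)$ has a natural exhaustive increasing filtration with quotients $Q(A)^{(j)}$, $j\ge0$.*

**Proof.** For free $P$, the kernel of $P^\natural\to\lambda(P)$ has a single homology group, namely $\mu(P)$ in degree one. By truncation it is naturally quasi-isomorphic to $\mu(P)[1]$. Applying $\mathbf L$ and Lemma 1.2 gives (6).

Applying $\mathbf L$ to the two halves of the sequence in Lemma 3.1 gives (7) and (8). The filtration is the one by the kernels of the iterates of $\kappa$. ∎

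These triangles come from natural short exact sequences and natural quasi-isomorphisms. They therefore also exist for mapping cones, and for the total complexes (iterated mapping cones) of commutative squares.

**Theorem 3.3.** *Consider a map of algebras, or a commutative square of algebras. Let $H$ and $L$ be the total complexes obtained by applying $(-)^\natural$ and the derived trace. If one of them is acyclic in degrees less than $n$, then so is the other, and their homology groups in degree $n$ agree.*

**Proof.** Suppose that $L$ is acyclic in degrees less than $j$. Then so is $Q$, by (7), and so is $L'$, by the filtration. By (6), the map $H\to L$ is an isomorphism on homology in degrees at most $j$. Both implications follow, the one from $H$ to $L$ by induction on $j$ starting at $j=0$. ∎

**Corollary 3.4.**

(i) *Morita equivalent unital algebras have isomorphic derived traces.*

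(ii) *For an H-unital ideal $I\subset A$ there is a long exact sequence*
$$\cdots\to L_n(I)\to L_n(A)\to L_n(A/I)\to L_{n-1}(I)\to\cdots .$$

(iii) *The inclusions induce an isomorphism $L_*(A)\oplus L_*(k)\cong L_*(\tilde A)$.*

**Proof.** Two Morita equivalent algebras are full corners of their linking algebra, and the inclusion of a full corner is an isomorphism on $HH_*$. This gives (i).

For (ii), take the square with corners $I,A,0,A/I$ and use Wodzicki's excision theorem for Hochschild homology [18]. For (iii), take the square with corners $0,A,k,\tilde A$. ∎

## 4. Algebras of finite dimension as bimodules.

**Theorem 4.1.** *Let $A$ be a unital algebra over a field of characteristic $p$ which has finite projective dimension as an $A$-bimodule. If $HH_n(A)=0$ for all $n>d$, then $L_n(A)=0$ for all $n>d$.*

**Proof.** We first show that each $D^r(A)$ has bounded homology, with a bound that grows with $r$. We then use Lemma 2.2 to lower the bound to $d$.

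Since $\tilde A\cong A\times k$, the algebra $\tilde A$ has finite projective dimension $e$ as a bimodule. Put $n=p^r$. For an $\tilde A$-bimodule $M$, let $\Lambda_n(M)$ be the $C_n$-coinvariants of the cyclic tensor power
$$(M\otimes_{\tilde A}\cdots\otimes_{\tilde A}M)\big/[\tilde A,-]\qquad(n\text{ factors}).$$

Let $\mathcal B_q=\tilde A\otimes\tilde A^{\otimes q}\otimes\tilde A$ be the simplicial bar resolution of $\tilde A$. The cyclic tensor power of $\mathcal B_q$ is $(\tilde A^{\otimes(q+1)})^{\otimes n}$, and its simplicial operators are those of the edgewise subdivision. Thus
$$\Lambda_n(\mathcal B_\bullet)=k\oplus D^r(A).$$

We now use an estimate of Dold and Puppe [5]. Choose a projective bimodule resolution $E_*$ of $\tilde A$ of length $e$. Let
$$K_q=\bigoplus_{[q]\twoheadrightarrow[j],\ j\le e}E_j$$
be the corresponding simplicial bimodule. By the Dold–Kan correspondence, $K_\bullet$ and $\mathcal B_\bullet$ are simplicially homotopy equivalent. Hence so are $\Lambda_n(K_\bullet)$ and $\Lambda_n(\mathcal B_\bullet)$.

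The cyclic tensor power of $K_q$ is a sum indexed by $n$-tuples of monotone surjections, each with at most $e$ jumps. If $q>ne$, there is a pair $i,i+1$ at which none of the $n$ surjections jumps. The corresponding summand then lies in the image of the $i$-th degeneracy. So the normalized complex of $\Lambda_n(K_\bullet)$ vanishes above degree $ne$, and
$$H_q(D^r(A))=0\qquad\text{for }q>p^re. \tag{9}$$

Next we prove, by induction on $r$, that $D^r(A)$ has no homology above degree $d$. For $r=0$ this is the hypothesis. Assume it for $r$, and take $Z$ and $R$ as in Lemma 2.2. Then $Z\simeq D^r(A)$ has no homology above degree $d$.

By (9) and Lemma 2.2(i), the homology of $R$ is bounded above. Suppose that its highest nonzero degree is $m>d$.

By Lemma 2.2(ii), the complex $\tau Z$ contains $\tau^{p-1}Z\cong R$, and the quotient is an iterated extension of copies of $R$. This quotient has no homology in degree $m+1$. Hence $H_m(R)$ injects into $H_m(\tau Z)$, and $H_m(\tau Z)\ne0$.

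On the other hand, Lemma 2.2(i) gives $H_{m+1}(D^{r+1}(A))=0$. The exact sequence
$$H_{m+1}(D^{r+1}(A))\to H_m(\tau Z)\to H_m(Z)=0$$
then gives $H_m(\tau Z)=0$, a contradiction.

So $R$ has no homology above degree $d$. By Lemma 2.2(i), neither has $D^{r+1}(A)$. This completes the induction, and Theorem 2.1(ii) finishes the proof. ∎

For example, $L_*(k)$ is $k$ in degree zero and vanishes otherwise, whereas $HC_{2i}(k)=k$ for all $i\ge0$.

Definition 1.1 also makes sense over $\mathbf Z$ for a ring whose additive group is free.

**Corollary 4.2.** *Let $A$ be a unital ring with free additive group, of projective dimension at most $d$ over $A\otimes_{\mathbf Z}A^{\mathrm{op}}$. Then*
$$L_n(A)\cong HC_n(A\otimes\mathbf Q)\qquad\text{for all }n>d .$$
*In particular, $L_n(\mathbf Z)$ is $\mathbf Z$ for $n=0$, is $\mathbf Q$ for even $n>0$, and vanishes for odd $n$.*

**Proof.** Formula (2) holds over $\mathbf Z$. Its terms are coinvariants of permutation modules, so they are free abelian groups. It also shows that $L(A)\otimes k=L(A\otimes k)$ for every field $k$.

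Reducing a projective resolution modulo $p$ shows that $A/p$ has projective dimension at most $d$ as a bimodule. Theorem 4.1 gives $L_n(A/p)=0$ for all $n>d$ and all primes $p$. By the universal coefficient theorem, $L_n(A)$ is uniquely divisible for $n>d$. It therefore equals $L_n(A\otimes\mathbf Q)$, and Observation 1.4 applies. ∎

## 5. Derived trace as a quotient of differential forms.

Let $k$ be perfect, and let $A$ be a smooth commutative unital algebra, or a polynomial algebra on any set of variables. Write $Z^n$ and $B^n_1$ for the closed and the exact forms in $\Omega^n=\Omega^n_{A/k}$.

The inverse Cartier operator is a natural additive bijection $\gamma:\Omega^n\to Z^n/B_1^n$. It is multiplicative, with $\gamma(a)=a^p$ and $\gamma(da)=a^{p-1}da$. Following [11, Chapter 0, §2], define
$$B^n_{j+1}/B^n_1=\gamma(B^n_j),\qquad B_\infty\Omega^n=\bigcup_jB_j^n .$$
We identify $HH_n(A)$ with $\Omega^n$ by the Hochschild–Kostant–Rosenberg theorem [15, §3.4].

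**Theorem 5.1.** *The natural map $\Omega^n_A\to L_n(A)$ is surjective with kernel $B_\infty\Omega^n_A$.*

**Proof.** Suppose first that $A=k[x_i]$ is a polynomial algebra. By Corollary 3.4(iii) and the equality $L_*(k)=k$, it is enough to treat the augmentation ideal. This is the algebra of the semigroup $\Pi$ of nonconstant monomials $x^w$.

The cyclic bar construction and realization commute with finite products. So the part of $|N[\Pi]|$ of multidegree $w$ is a product of spaces of the form (3). It retracts equivariantly onto the torus
$$T_w=\prod_{i:\,w_i>0}S^1/C_{w_i},$$
on which the circle acts by translation with weights $w_i$.

In one variable, the fundamental class of $S^1/C_w$ corresponds to $x^w\,d\log x$. Indeed, over $\mathbf Z$, Connes' operator sends $x^w$ to $w$ times either of them. By the Künneth theorem,
$$H_n(T_w)=x^w\cdot\Lambda^nU_w,$$
where $U_w$ has the basis $d\log x_i$, $w_i>0$. This is the part of $\Omega^n$ of multidegree $w$.

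Write $w=cw'$ with $w'$ a primitive integer vector, and put $\xi=\sum_iw'_i\,d\log x_i$. Split $T_w=S\times T'$, where $S$ is the circle in the direction $w'$. The circle action is trivial on $T'$ and has degree $c$ on $S$.

For large $r$, the projection $T_w/C_{p^r}\to T_w/C_{p^{r+1}}$ therefore has degree $p$ on the first factor and is the identity on the second. By Theorem 2.1, the map $HH_n\to L_n$ in multidegree $w$ is the projection $H_n(T_w)\to H_n(T')$. It is surjective, with kernel
$$x^w\,\xi\wedge\Lambda^{n-1}U_w . \tag{10}$$

In multidegree $w$ the de Rham differential is multiplication by $c\,\xi$. So $B_1^n$ equals (10) if $p\nmid c$, and vanishes in this multidegree otherwise. The operator $\gamma$ replaces $x^w$ by $x^{pw}$ and fixes each $d\log x_i$. By induction, $B_j^n$ equals (10) if $p^j\nmid c$, and vanishes otherwise. Hence (10) is the part of $B_\infty\Omega^n$ of multidegree $w$. This proves the theorem for polynomial algebras.

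Now let $A$ be smooth, and choose a simplicial resolution $A_\bullet\to A$ by polynomial algebras. Call a functor $\Psi$ with values in abelian groups *good* if $\Psi(A_\bullet)\to\Psi(A)$ is a quasi-isomorphism. If two terms of a short exact sequence of functors are good, so is the third.

The functors $\Omega^n$ are good, because the cotangent complex of $A$ is the projective module $\Omega^1_A$ [17]. We have natural exact sequences
$$0\to B_1^n\to Z^n\to\Omega^n\to0,$$
$$0\to Z^n\to\Omega^n\to B_1^{n+1}\to0,$$
$$0\to B_1^n\to B_{j+1}^n\to B_j^n\to0,$$
where the first and third use $\gamma^{-1}$. Starting from $B_1^0=0$, the first two show by induction on $n$ that $Z^n$ and $B_1^n$ are good. The third shows that all $B_j^n$ are good. Hence $B_\infty\Omega^n$ and $\Omega^n/B_\infty\Omega^n$ are good.

Lemma 1.2 and the polynomial case give a spectral sequence
$$E^2_{s,n}=H_s\big(\Omega^n_{A_\bullet}/B_\infty\Omega^n_{A_\bullet}\big)\Longrightarrow L_{s+n}(A).$$
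It is concentrated in the column $s=0$, where it equals $\Omega^n_A/B_\infty\Omega^n_A$. The resulting isomorphism is induced by the natural map $\Omega^n_A\to L_n(A)$, by naturality and the surjectivity of $\Omega^n_{A_0}\to\Omega^n_A$. ∎

**Corollary 5.2.** *A finitely generated commutative unital algebra $A$ over a perfect field of characteristic $p$ is smooth if and only if $L_n(A)=0$ for all large $n$.*

**Proof.** One direction follows from Theorem 5.1. Conversely, suppose that $L_n(A)=0$ for $n>d$. By Theorem 3.2, the complexes $Q(A)$ and $L'(A)$ have no homology above degree $d+1$, so $HH_n(A)=0$ for $n>d+2$. A finitely generated commutative algebra over a field whose Hochschild homology vanishes in all large degrees is smooth [1, 4]. ∎

## Appendix: The functor of Getzler and Kapranov.

For the cyclic operad $\mathit{Ass}$, the universal invariant bilinear form of [8] takes values in
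$$\rho(A)=(A\otimes A)\big/\langle\,a\otimes b-b\otimes a,\ ab\otimes c-a\otimes bc\,\rangle .$$

**Proposition A.1.** *For a unital algebra $A$ over any field, multiplication induces a quasi-isomorphism $\mathbf L\rho(A)\to L(A)$.*

**Proof.** For $P=kF(X)$, the space $\rho(P)$ has a basis of equivalence classes of pairs of nonempty words. Any two ways of cutting a cyclic word into two nonempty arcs are connected by the defining relations. So these classes are the cyclic words of length at least two, and there is a natural exact sequence
$$0\to\rho(P)\to\lambda(P)\to P/P^2\to0 .$$

On free algebras, the bar complex $\cdots\to A^{\otimes3}\to A^{\otimes2}\to A$ is a resolution of $A/A^2$. By Lemma 1.2, it computes the derived functor of $A/A^2$ on every algebra. For unital $A$ it is contractible. ∎
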